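\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{A direct proof of local H\"older and maximal regularity for elliptic equations with superquadratic gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp H\"older and $W^{2,q}$ estimates of Cirant and Verzini for uniformly elliptic equations with a gradient term of growth $\gamma>2$ and a source in $L^q$, $q>N\frac{\gamma-1}{\gamma}$. A bound on the averages of the gradient is passed from small balls to larger ones by means of the inequalities of Jensen and Gronwall. The proof uses no compactness argument, no Liouville theorem and no previous estimate for the nonlinear equation. It only requires the diffusion matrix to be continuous.
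\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35B65, 35J60, 35B45}

\section{Introduction}

This paper concerns a priori estimates for strong solutions of the viscous Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
-\tr\left(A(x)D^2u\right)+H(x,Du)=f(x)\qquad\text{in }\Omega\subset\R^N,
\end{equation}
where $H$ grows like $|Du|^\gamma$, $\gamma>2$, and $f\in L^q(\Omega)$. The scaling of the equation singles out the exponents
\[
\alpha_0=\frac{\gamma-2}{\gamma-1},\qquad q_0=\frac{N}{\gamma'},\qquad\text{where }\gamma'=\frac{\gamma}{\gamma-1}.
\]

We first recall what is known about H\"older continuity. For $q\ge q_0$, Dall'Aglio and Porretta \cite{DP} derived $C^{0,\alpha_0}$ bounds for weak subsolutions from the coercivity of $H$. For $q>N$, Lipschitz bounds for classical solutions go back to Lions \cite{Lions}. The optimal exponent $2-N/q$ for $q_0<q<N$ was reached by Cirant and Verzini \cite{CV}. They start from \cite{DP} and blow up a weighted H\"older quotient. They then obtain compactness from a Gagliardo--Nirenberg inequality and an iteration, and conclude by a Liouville theorem, which is proved by the Bernstein method.

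A closely related problem, posed by Lions, is that of maximal regularity: to bound $D^2u$ and $|Du|^\gamma$ separately in $L^q$ when $q>q_0$. Cirant and Goffi \cite{CG} solved it for the periodic model equation and $q>2$, by an integral Bernstein method; see also \cite{CGL}. The local estimate for \eqref{eq:HJ} is deduced in \cite{CV} from the H\"older one. Later, Cirant, Kong, Wei and Zeng \cite{CKWZ} covered subquadratic growth for the Laplacian by a blow-up in weighted Morrey norms. Kong \cite{Kong} treated the periodic problem at $q=q_0$ by two successive blow-ups and a Liouville theorem.

Our purpose is to prove the results of \cite{CV} by a direct and more elementary argument.

\smallskip

Throughout, $\Omega$ is a bounded Lipschitz domain and $d(x)=\dist(x,\partial\Omega)$. We assume that, for some $0<\lambda\le\Lambda$,
\begin{equation}\tag{Ass$_A$}\label{eq:assA}
A\in C(\overline\Omega),\qquad \lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2 .
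\end{equation}
Only the symmetric part of $A$ enters \eqref{eq:HJ}, so we take $A$ symmetric. We also assume that, for some $\gamma>2$ and $0\le\gamma_1<\gamma$,
\begin{equation}\tag{Ass$_H$}\label{eq:assH}
\begin{gathered}
H(x,p)=h(x)|p|^\gamma+H_0(x,p),\\
h\in C(\overline\Omega),\qquad h\ge h_{\min}>0,\qquad |H_0(x,p)|\le C_1|p|^{\gamma_1}+C_2 .
\end{gathered}
\end{equation}
The exponent $q$ is finite and at least $1$. If $N\ge2$, then $q>q_0$ already forces $q>1$.

\begin{theorem}\label{thm:holder}
Let $q>q_0$. Put $\alpha=2-\frac Nq$ if $q<N$, and let $\alpha\in[\alpha_0,1)$ be arbitrary if $q\ge N$. Given $M\ge0$, there is $C=C(M,N,q,\alpha,H,A,\Omega)$ such that every strong solution $u\in W^{2,q}_{\rm loc}(\Omega)$ of \eqref{eq:HJ} with $\|f\|_{q;\Omega}\le M$ satisfies
\begin{equation}\label{eq:holder}
\min\{d(x),d(\bar x)\}^{\alpha-\alpha_0}\,|u(x)-u(\bar x)|\le C|x-\bar x|^\alpha\qquad\text{for all }x,\bar x\in\Omega .
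\end{equation}
\end{theorem}

\begin{theorem}\label{thm:max}
Let $q>q_0$, $M\ge0$ and $\Omega'\Subset\Omega$. There is $C=C(M,N,q,H,A,\Omega,\dist(\Omega',\partial\Omega))$ such that every $u$ as in Theorem \ref{thm:holder} satisfies
\[
\|u-u(x_*)\|_{W^{2,q}(\Omega')}+\big\||Du|^\gamma\big\|_{q;\Omega'}\le C\qquad\text{for any }x_*\in\Omega .
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CV} with two hypotheses removed: the interior sphere condition on $\Omega$, and $\divv A\in L^N(\Omega)$. That the second could be dropped was suggested in \cite{CV}. We have also spelled out two conventions that are implicit there. A constant must be subtracted in Theorem \ref{thm:max}, since \eqref{eq:HJ} is unchanged when a constant is added to $u$. Moreover $\alpha\ge\alpha_0$ is necessary in \eqref{eq:holder}, as one sees by taking $u(x)=x_1$ and letting $x$ approach $\partial\Omega$.

\smallskip

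Here is the idea of the proof, for the equation $\Delta v=|Dv|^\gamma$. Suppose that the $L^{\gamma q}$ mean of $|Dv|$ is at most $1$ on every ball of a small radius $\eps$, and let $V$ be the average of $v$ over such balls. Jensen's inequality gives
\[
|DV|^\gamma\le\Delta V\le1 .
\]
These two inequalities force $|DV|$ to stay a fixed amount below $1$ (Lemma \ref{lem:gap}). On the other hand, $Dv$ differs from $DV$ by $O(\eps)$ in the mean. Hence the bound on $Dv$ improves by a fixed factor, and this gain pays for a slight increase of the radius. A scale-invariant bound, which is trivially true on very small balls, thus climbs to balls of a fixed size. Both theorems follow from it.

Apart from the inequalities of Sobolev and Poincar\'e, the only nontrivial analytic input is the Calder\'on--Zygmund inequality for the Laplacian. The cases $q<N$ and $q\ge N$ are treated together, and the equation is never differentiated. The argument also applies to $1<\gamma\le2$ and to $q=q_0$, see Remark \ref{rem:ext}.

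Several ingredients are borrowed. Freezing the coefficients is classical, and so is the use of Jensen's inequality to regularize convex Hamilton--Jacobi equations. Our induction on the radius is a direct counterpart of the choice of a critical scale in blow-up proofs, as in \cite{PQS,Kong}. The passage from local to global H\"older bounds is the chaining argument of Gehring and Martio \cite{GM}. What is new, to our knowledge, is Lemma \ref{lem:gap} and its use in place of compactness and of the Liouville theorem.

\bigskip

\textbf{Notations.}
\begin{itemize}
\item $\|v\|_{r;D}$ is the norm of $L^r(D)$, $[v]_{\alpha;D}$ is the seminorm of $C^{0,\alpha}(\overline D)$, and $\fint$ denotes a mean value.
\item $B_r=B_r(0)$, and $\nu$ is the outer unit normal to a ball. Matrices carry the Frobenius norm.
\item $v_\eps(x)=\fint_{B_\eps(x)}v$.
\end{itemize}

\section{Preliminaries}

Freezing the coefficients will turn \eqref{eq:HJ} into a perturbation of $\Delta v=|Dv|_*^\gamma$, where $|\cdot|_*$ is a norm on $\R^N$. We therefore fix such a norm, and $\mu\ge1$ with
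\begin{equation}\label{eq:norm}
\mu^{-1}|\xi|\le|\xi|_*\le\mu|\xi| .
\end{equation}
We also fix $q>q_0$, and note that $W^{2,q}\subset W^{1,\gamma q}$ on balls by the Sobolev embedding. A constant is called \emph{universal} if it depends only on $N,q,\gamma,\mu$.

The first two lemmas come from the identity
\begin{equation}\label{eq:sphere}
\frac{d}{dr}\fint_{\partial B_r(x)}Dw=\fint_{\partial B_r(x)}(\Delta w)\,\nu .
\end{equation}
For smooth $w$, both sides equal $|\partial B_r|^{-1}\int_{B_r(x)}D\Delta w$ by the divergence theorem. By approximation, \eqref{eq:sphere} holds for $w\in C^2$.

\begin{lemma}\label{lem:mean}
There is a universal $C$ such that, for all $\eps>0$ and $w\in W^{2,q}(B_{3\eps})$,
\[
\eps^{-\frac N{\gamma q}}\|Dw-Dw_\eps\|_{\gamma q;B_{2\eps}}\le C\eps^{1-\frac Nq}\|\Delta w\|_{q;B_{3\eps}} .
\]
\end{lemma}

\begin{proof}
By scaling and density we may take $\eps=1$ and $w$ smooth. Integrating \eqref{eq:sphere} from $0$ to $r$, and then averaging over $r\in(0,1)$ with weight $Nr^{N-1}$, we get
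\[
|Dw(x)-Dw_1(x)|\le C\int_{B_1(x)}\frac{|\Delta w(z)|}{|x-z|^{N-1}}\,dz .
\]
Define $s$ by $\frac1s=1+\frac1{\gamma q}-\frac1q=1-\frac1{\gamma' q}$. Since $\gamma'q>N$, the kernel $|z|^{1-N}$ belongs to $L^s(B_1)$, and Young's convolution inequality gives the result.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:gap}
Let $R=2N\mu$ and $\kappa=\frac{e^{-\gamma\mu R}}{4(\gamma+1)}$. If $V\in C^2(\overline{B_R})$ satisfies
\[
|DV|_*\le1,\qquad |DV|_*^\gamma-\kappa\le\Delta V\le1+\kappa\qquad\text{in }B_R,
\]
then $|DV(0)|_*\le1-2\kappa$.
\end{lemma}

\begin{proof}
Choose $b\in\R^N$ such that $b\cdot\xi\le|\xi|_*$ for all $\xi$, with equality at $\xi=DV(0)$. Taking $\xi=b$ shows that $|b|\le\mu$. Set
\[
\psi=1+\kappa-\Delta V,\qquad \phi=2\kappa+\gamma(1-b\cdot DV).
\]
Since $1-t^\gamma\le\gamma(1-t)$ for $t\ge0$, the assumptions give $0\le\psi\le\phi$. By \eqref{eq:sphere}, and because $\nu$ has mean zero,
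\[
\frac{d}{dr}\fint_{\partial B_r}\phi=-\gamma\fint_{\partial B_r}(\Delta V)\,b\cdot\nu=\gamma\fint_{\partial B_r}\psi\,b\cdot\nu\le\gamma\mu\fint_{\partial B_r}\phi .
\]
Gronwall's inequality yields $\fint_{\partial B_r}\phi\le e^{\gamma\mu R}\phi(0)$ for $0<r\le R$. On the other hand,
\[
\fint_{B_R}\Delta V=\frac NR\fint_{\partial B_R}DV\cdot\nu\le\frac{N\mu}R=\frac12 .
\]
Therefore $\frac12\le\fint_{B_R}\psi\le\fint_{B_R}\phi\le e^{\gamma\mu R}\phi(0)$. By the choice of $\kappa$, this reads
\[
2(\gamma+1)\kappa\le2\kappa+\gamma\left(1-|DV(0)|_*\right),
\]
which is the assertion.
\end{proof}

We now describe the perturbations that we allow. We call $v\in W^{2,q}(B)$ a \emph{$\delta$-solution} in the ball $B$ if
\begin{equation}\label{eq:delta}
\big|\Delta v-|Dv|_*^\gamma\big|\le\delta\left(|D^2v|+|Dv|_*^\gamma\right)+g\quad\text{a.e. in }B,\qquad\text{for some $g$ with }\|g\|_{q;B}\le\delta .
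\end{equation}

\begin{remark}\label{rem:scaling}
If $v$ is a $\delta$-solution and $0<r\le1$, then $r^{-\alpha_0}v(x+ry)$ is a $\delta$-solution in the rescaled ball. Indeed $2-\alpha_0=\gamma(1-\alpha_0)=\gamma'$, so all the terms in \eqref{eq:delta} are multiplied by $r^{\gamma'}$, and the norm of $g$ by $r^{\gamma'-N/q}\le1$.
\end{remark}

Finally, we recall the Calder\'on--Zygmund inequality \cite[Cor.~9.10]{GT}: there is $C_0=C_0(N,q)\ge1$ such that $\|D^2w\|_q\le C_0\|\Delta w\|_q$ for every compactly supported $w\in W^{2,q}(\R^N)$. (It is trivial if $N=1$.) We put $\delta_0=1/(2C_0)$.

\begin{lemma}\label{lem:CZ}
If $v$ is a $\delta$-solution in $B_{2\rho}$ and $\delta\le\delta_0$, then
\[
\|D^2v\|_{q;B_\rho}\le C\left(1+\|Dv\|_{\gamma q;B_{2\rho}}^\gamma\right),\qquad C=C(N,q,\gamma,\mu,\rho).
\]
\end{lemma}

\begin{proof}
We may assume that $v$ has mean zero on $B_{2\rho}$. Take $\zeta\in C_c^\infty(B_{2\rho})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_\rho$. We apply the Calder\'on--Zygmund inequality to $\zeta v$, and then use Poincar\'e's inequality and \eqref{eq:delta}:
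\[
\|\zeta D^2v\|_q\le C_0\|\zeta\Delta v\|_q+C\|Dv\|_{q;B_{2\rho}}\le\tfrac12\|\zeta D^2v\|_q+C\left(1+\|Dv\|_{\gamma q;B_{2\rho}}^\gamma\right).
\]
The first term on the right is finite and can be absorbed.
\end{proof}

\section{Proof of Theorems \ref{thm:holder} and \ref{thm:max}}

Let $R$ and $\kappa$ be as in Lemma \ref{lem:gap}. We measure the size of the gradient by
\[
G_v(x,r)=\left(\fint_{B_r(x)}|Dv|_*^{\gamma q}\right)^{\frac1{\gamma q}} .
\]
We first show that a bound on $G_v$ at a suitable radius improves itself.

\begin{lemma}\label{lem:step}
There are universal $\eps\in(0,\frac12]$ and $\delta\in(0,\delta_0]$ with the following property. If $v$ is a $\delta$-solution in $B_{5R}$ and
\begin{equation}\label{eq:hyp}
G_v(y,\eps)\le1\qquad\text{for all }y\in B_{4R},
\end{equation}
then $G_v(0,t)\le1-\kappa$ for all $t\in[\eps,2\eps]$.
\end{lemma}

\begin{proof}
Let $\eps\le\frac12$, to be fixed at the end, and write $E=\Delta v-|Dv|_*^\gamma$. Covering $B_{4R}$ by balls $B_\eps(y)$, we deduce from \eqref{eq:hyp} a bound for $\|Dv\|_{\gamma q;B_{4R}}$. Lemma \ref{lem:CZ} then bounds $\|D^2v\|_{q;B_{2R}}$, and \eqref{eq:delta} gives $\|E\|_{q;B_{2R}}\le C(\eps,N,q,\gamma,\mu)\,\delta$. So, whatever $\eps$ is, we can choose $\delta\le\delta_0$ to ensure that
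\begin{equation}\label{eq:E}
\|E\|_{q;B_{2R}}\le\kappa|B_\eps|^{1/q}.
\end{equation}

The function $V=v_\eps$ is of class $C^2$, because $D^2V=(D^2v)_\eps$ is continuous. In $B_{2R-\eps}$, Jensen's inequality, \eqref{eq:hyp} and \eqref{eq:E} give
\[
|DV|_*^\gamma\le\left(|Dv|_*^\gamma\right)_\eps\le1,\qquad
\left|\Delta V-\left(|Dv|_*^\gamma\right)_\eps\right|=|E_\eps|\le\kappa .
\]
Since $3\eps<R$, Lemma \ref{lem:gap} applies in $B_R(y)$ for each $y\in B_{2\eps}$. Hence $|DV|_*\le1-2\kappa$ in $B_{2\eps}$.

It remains to compare $Dv$ with $DV$. The ball $B_{3\eps}$ is covered by a number of balls $B_\eps(y)$ that depends only on $N$. Thus \eqref{eq:hyp} and \eqref{eq:E} give $\|\Delta v\|_{q;B_{3\eps}}\le C\eps^{N/q}$, where $C$ is universal and independent of $\eps$. By Lemma \ref{lem:mean}, for $\eps\le t\le2\eps$,
\[
G_v(0,t)\le G_V(0,t)+G_{v-V}(0,t)\le1-2\kappa+C'\eps ,
\]
with $C'$ again independent of $\eps$. We conclude by taking $\eps=\min\{\frac12,\kappa/C'\}$.
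\end{proof}

From now on $\eps$ and $\delta$ are those of Lemma \ref{lem:step}. An induction on the radius turns that lemma into an unconditional estimate.

\begin{proposition}\label{prop:model}
There is a universal $C$ such that every $\delta$-solution $v$ in $B_1$ satisfies
\[
\|Dv\|_{\gamma q;B_{1/2}}+\|D^2v\|_{q;B_{1/4}}\le C .
\]
\end{proposition}

\begin{proof}
Fix a universal $\theta\in(1,2]$ with $\theta^{1-\alpha_0}(1-\kappa)\le1$, and let $K=5R/(\theta-1)$. For $0<r\le\frac1{2K}$ consider the statement
\begin{equation}\tag{P$_r$}\label{eq:P}
r^{1-\alpha_0}G_v(x,\eps r)\le1\qquad\text{whenever }|x|\le1-Kr .
\end{equation}
It is true for all small $r$ (how small depends on $v$), because
\begin{equation}\label{eq:base}
r^{1-\alpha_0}G_v(x,\eps r)\le Cr^{\frac1\gamma\left(\gamma'-\frac Nq\right)}\|Dv\|_{\gamma q;B_{\eps r}(x)}
\end{equation}
and the exponent on the right is positive.

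We claim that \eqref{eq:P} implies (P$_{\theta r}$), as long as $\theta r\le\frac1{2K}$. Let $|x|\le1-K\theta r=1-Kr-5Rr$. By Remark \ref{rem:scaling}, $w(y)=r^{-\alpha_0}v(x+ry)$ is a $\delta$-solution in $B_{5R}$. For $y\in B_{4R}$ we have $|x+ry|\le1-Kr$, so that
\[
G_w(y,\eps)=r^{1-\alpha_0}G_v(x+ry,\eps r)\le1 .
\]
Lemma \ref{lem:step} now gives
\[
(\theta r)^{1-\alpha_0}G_v(x,\eps\theta r)=\theta^{1-\alpha_0}G_w(0,\theta\eps)\le\theta^{1-\alpha_0}(1-\kappa)\le1,
\]
as claimed.

Starting from $r=\theta^{-k}/(2K)$ with $k$ large, we arrive after $k$ steps at $r=1/(2K)$. This is a universal bound for $G_v(x,\frac\eps{2K})$ at all $|x|\le\frac12$, hence for $\|Dv\|_{\gamma q;B_{1/2}}$. The bound on the Hessian follows from Lemma \ref{lem:CZ}.
\end{proof}

We return to \eqref{eq:HJ} by freezing its coefficients.

\begin{lemma}\label{lem:local}
In the setting of Theorem \ref{thm:holder}, there are $\sigma\in(0,1)$ and $C$, depending only on $M,N,q,\alpha,H,A,\Omega$, such that for every $x_0\in\Omega$ and $B=B_{\sigma d(x_0)}(x_0)$,
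\begin{align}
\|D^2u\|_{q;B}+\|Du\|_{\gamma q;B}^\gamma&\le C\,d(x_0)^{\frac Nq-\gamma'},\label{eq:locW}\\
[u]_{\alpha;B}&\le C\,d(x_0)^{\alpha_0-\alpha}.\label{eq:locH}
\end{align}
\end{lemma}

\begin{proof}
Let $S=A(x_0)^{1/2}$ and $|\xi|_*=h(x_0)^{1/\gamma}|S^{-1}\xi|$. This norm satisfies \eqref{eq:norm} with $\mu$ independent of $x_0$, so $\delta$ is independent of $x_0$ too. For $0<c\le1/(2\sqrt\Lambda)$ to be chosen, set
\[
\rho=c\,d(x_0),\qquad x=x_0+\rho Sy,\qquad v(y)=\rho^{-\alpha_0}u(x),\qquad y\in B_1 .
\]
Then $v\in W^{2,q}(B_1)$, $D^2v=\rho^{\gamma'}S\,D^2u\,S$ and $|Dv|_*^\gamma=\rho^{\gamma'}h(x_0)|Du|^\gamma$. By \eqref{eq:HJ},
\[
\Delta v-|Dv|_*^\gamma=\rho^{\gamma'}\Big[\tr\big((A(x_0)-A(x))D^2u\big)+(h(x)-h(x_0))|Du|^\gamma+H_0(x,Du)-f(x)\Big].
\]
Since $\gamma_1<\gamma$, we have $|H_0(x,p)|\le\frac\delta2h_{\min}|p|^\gamma+C_\delta$. Since $|x-x_0|\le c\sqrt\Lambda\diam\Omega$, uniform continuity gives $|A(x)-A(x_0)|\le\lambda\delta$ and $|h(x)-h(x_0)|\le\frac\delta2h_{\min}$ if $c$ is small. Hence the pointwise inequality in \eqref{eq:delta} holds with $g(y)=\rho^{\gamma'}(|f(x)|+C_\delta)$. Moreover,
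\begin{equation}\label{eq:g}
\|g\|_{q;B_1}\le\lambda^{-\frac N{2q}}\rho^{\gamma'-\frac Nq}\,\big\||f|+C_\delta\big\|_{q;B_{\sqrt\Lambda\rho}(x_0)}\le\delta
\end{equation}
if $c$ is small, because $\gamma'>N/q$. None of these restrictions on $c$ depends on $x_0$ or $u$.

Thus $v$ is a $\delta$-solution in $B_1$, and Proposition \ref{prop:model} bounds $\|Dv\|_{\gamma q;B_{1/4}}$ and $\|D^2v\|_{q;B_{1/4}}$. Poincar\'e's inequality and the embedding $W^{2,q}(B_{1/4})\subset C^{0,\alpha}(\overline{B_{1/4}})$ then bound $[v]_{\alpha;B_{1/4}}$. With $\sigma=c\sqrt\lambda/4$ we have $B\subset x_0+\rho SB_{1/4}$, and scaling back gives \eqref{eq:locW} and \eqref{eq:locH}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:holder}]
Suppose that $d(x)\le d(\bar x)$. If $|x-\bar x|\le\sigma d(x)$, then \eqref{eq:holder} follows from \eqref{eq:locH}. Otherwise $d(x)^{\alpha-\alpha_0}\le C|x-\bar x|^{\alpha-\alpha_0}$, and it suffices to prove that
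\begin{equation}\label{eq:alpha0}
|u(x)-u(\bar x)|\le C|x-\bar x|^{\alpha_0}\qquad\text{for all }x,\bar x\in\Omega .
\end{equation}
By \eqref{eq:locH}, this inequality holds for all pairs $z,z'$ with $|z-z'|\le\sigma d(z)$. We chain such pairs as in \cite{GM}, using the standard fact that bounded Lipschitz domains are uniform (see \cite{Jones,GM}). This means that, for some $L=L(\Omega)\ge1$, any $x,\bar x\in\Omega$ are joined by a curve $\Gamma:[0,\ell]\to\Omega$, parametrized by arc length, with
\[
\ell\le L|x-\bar x|,\qquad d(\Gamma(t))\ge\min\{t,\ell-t\}/L .
\]
Let $t_k=(1-\sigma/L)^k\ell/2$ and $z_k=\Gamma(t_k)$. Then $|z_k-z_{k+1}|\le\sigma t_k/L\le\sigma d(z_k)$ and $z_k\to x$. Since $u$ is continuous and $\alpha_0>0$,
\[
|u(\Gamma(\ell/2))-u(x)|\le\sum_{k\ge0}|u(z_k)-u(z_{k+1})|\le C\sum_{k\ge0}t_k^{\alpha_0}\le C\ell^{\alpha_0}.
\]
The same holds with $\bar x$ in place of $x$, and \eqref{eq:alpha0} follows.
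\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:max}]
Let $d_*=\dist(\Omega',\partial\Omega)$. Cover $\Omega'$ by balls of radius $\sigma d_*$ centred in $\Omega'$, whose number is bounded in terms of $N$, $\sigma d_*$ and $\diam\Omega$. Adding up \eqref{eq:locW} bounds $\|D^2u\|_{q;\Omega'}$ and $\|Du\|_{\gamma q;\Omega'}$, while \eqref{eq:alpha0} bounds $u-u(x_*)$ uniformly.
\end{proof}

\begin{remark}\label{rem:ext}
The proof of \eqref{eq:locW} does not use $\gamma>2$. It is valid as written for all $\gamma>1$ and $q>\max\{1,q_0\}$, and so it also gives local maximal regularity for subquadratic growth, as in \cite{CKWZ}.

Estimate \eqref{eq:locW} also holds for $q=q_0>1$, with $\sigma$ and $C$ depending in addition on the modulus of equi-integrability of $|f|^{q_0}$. This is a local version, with variable coefficients, of the endpoint theorem of \cite{Kong}. Only three changes are needed. In Lemma \ref{lem:mean}, the Hardy--Littlewood--Sobolev inequality replaces Young's, since $\gamma q_0=\frac{Nq_0}{N-q_0}$. The right-hand side of \eqref{eq:base} tends to $0$, uniformly in $x$, by the absolute continuity of the integral. Finally, \eqref{eq:g} holds for small $c$ by equi-integrability.
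\end{remark}

\begin{thebibliography}{99}

\bibitem{CG} M.~Cirant and A.~Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1521--1534.

\bibitem{CGL} M.~Cirant, A.~Goffi and T.~Leonori, Gradient estimates for quasilinear elliptic Neumann problems with unbounded first-order terms, arXiv:2211.03760.

\bibitem{CKWZ} M.~Cirant, F.~Kong, J.~Wei and X.~Zeng, Critical mass phenomena and blow-up behavior of ground states in stationary second order mean-field games systems with decreasing cost, arXiv:2405.05484.

\bibitem{CV} M.~Cirant and G.~Verzini, Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms, \emph{Adv. Math.} 409 (2022), 108700; arXiv:2203.06092.

\bibitem{DP} A.~Dall'Aglio and A.~Porretta, Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3017--3039.

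\bibitem{GM} F.~W. Gehring and O.~Martio, Lipschitz classes and quasiconformal mappings, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985), 203--219.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Jones} P.~W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, \emph{Acta Math.} 147 (1981), 71--88.

\bibitem{Kong} F.~Kong, Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems, arXiv:2608.25066.

\bibitem{Lions} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Analyse Math.} 45 (1985), 234--254.

\bibitem{PQS} P.~Pol\'a\v{c}ik, P.~Quittner and Ph.~Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems, \emph{Duke Math. J.} 139 (2007), 555--579.

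\end{thebibliography}

\end{document}
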